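# Power sums and skew lines on smooth surfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a smooth surface of degree $d\ge 3$ in complex projective space $\mathbb P^3$. It contains only finitely many lines, and we call a set of them *skew* if no two of its members meet. We write $m(d)$ for the largest size of a skew set as $X$ runs over all smooth surfaces of degree $d$. How large is $m(d)$, and which surfaces carry large skew sets?

Classically $m(3)=6$, and $m(4)=16$ [N]. Miyaoka [M] proved that
$$m(d)\le 2d(d-2),\qquad d\ge 4 .$$
In the other direction, Rams [R2] found a surface with $d(d-2)+2$ skew lines in each degree, and Boissière and Sarti [BS] raised this to $d(d-2)+4$ for odd $d\ge 7$. Later progress has concerned individual degrees. Miyaoka's bound is attained for $d=6$ by Ferreira, Lira and Rojas [FLR], and for $d=8$ by Bonnafé [B]. Yu and Zhu [YZ] recently found a surface of degree $10$ with $112$ skew lines. They also found quintics with $24$, improving on the $19$ of [R1]. For general $d$, the bounds of [R2] and [BS] appear to have remained the best available.

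The goal of this paper is to prove that
$$m(d)\ge d^2\qquad\text{for every } d\ge 4 \text{ not divisible by } 3 .$$
A second, simpler construction gives $m(d)\ge d(d-1)$ for even $d$, which covers the multiples of $6$. Both statements are collected in Summary/Theorem 5.1. They exceed all published bounds known to us for $d=5$, for $d=7$, and for every $d\ge 11$ that is not an odd multiple of $3$. In particular, $m(d)-d(d-2)$ is unbounded. We do not determine $m(d)$: the gain is linear in $d$, and the factor $2$ between the leading terms of the lower and upper bounds remains.

The quintic case already shows the whole construction. Let $\omega=e^{2\pi i/3}$. The surface
$$x_0^5+x_1^5+x_2^5-30\,x_0x_1x_2w^2+27\,w^5=0$$
contains the line parametrized by
$$(w:u)\longmapsto (w+u:\;w+\omega u:\;w+\omega^2u:\;w).$$
Multiplying the first three coordinates by fifth roots of unity with product $1$ produces $25$ lines. We will see that the surface is smooth and that these lines are skew.

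These $25$ lines are among the lines found by van Geemen on the Dwork quintic threefolds [AK], [COGS, §1.2], and the surface is a hyperplane section of such a threefold. We take from his construction the device of starting with a line invariant under a cyclic permutation of three coordinates and moving it by a diagonal group. We add three things.

1. A power sum gives such a line on a surface of any degree, with an orbit of size $d^2$.
2. Two lines of the orbit meet only when three cosines coincide, and this cannot happen if $3\nmid d$.
3. The surface is smooth if $3\nmid d$. It has no parameters, so this needs a direct proof.

The sections are arranged in the same order. Section 1 defines the surfaces and their lines, Section 2 decides which of the lines meet, and Section 3 proves smoothness. Section 4 treats even degrees and is independent of the first three. Section 5 summarizes the bounds, and Section 6 gives examples. No machine computation is used.

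## 1. Power sums and a two-parameter family of lines

In this section we construct the surfaces. We use coordinates $(x_0:x_1:x_2:w)$ on $\mathbb P^3$. The index $j$ always runs over $0,1,2$, and $d\ge 4$.

Let $u$ be an auxiliary variable and put
$$y_j=w+\omega^ju .$$
Then
$$y_0y_1y_2=w^3+u^3,\qquad \sum_j y_j^d=3\sum_{0\le 3k\le d}\binom d{3k}w^{d-3k}u^{3k}.$$
The power sum is therefore a polynomial in $w$ and the product $y_0y_1y_2$. Explicitly, if
$$P_d(s,w)=3\sum_{0\le 3k\le d}\binom d{3k}w^{d-3k}(s-w^3)^k, \tag{1.1}$$
then
$$P_d(y_0y_1y_2,\,w)=y_0^d+y_1^d+y_2^d . \tag{1.2}$$
We define $X_d\subset\mathbb P^3$ by the form of degree $d$
$$F_d=x_0^d+x_1^d+x_2^d-P_d(x_0x_1x_2,\,w). \tag{1.3}$$

The torus
$$T=\{\eta=(\eta_0,\eta_1,\eta_2)\in(\mathbb C^*)^3\mid \eta_0\eta_1\eta_2=1\}$$
acts on $\mathbb P^3$ by multiplying $x_j$ by $\eta_j$ and fixing $w$. For $\eta\in T$, consider the two lines
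$$L_\eta:\ x_j=\eta_j(w+\omega^ju),\qquad\qquad L'_\eta:\ x_j=\eta_j(w+\omega^{-j}u),$$
each parametrized by $(w:u)\in\mathbb P^1$. An element $\theta\in T$ carries $L_\eta$ to $L_{\theta\eta}$ and $L'_\eta$ to $L'_{\theta\eta}$. Finally, let
$$G_d=\{\eta\in T\mid \eta_0^d=\eta_1^d=\eta_2^d=1\}.$$
This is a group of order $d^2$.

**Proposition 1.4.** *The line $L_\eta$ lies on $X_d$ if and only if $\eta\in G_d$. The same holds for $L'_\eta$.*

*Proof of Proposition 1.4.* On $L_\eta$ we have $x_j=\eta_jy_j$, and hence $x_0x_1x_2=y_0y_1y_2$. By (1.2),
$$F_d|_{L_\eta}=\sum_j(\eta_j^d-1)\,y_j^d .$$
The $d$-th powers of three pairwise non-proportional binary linear forms are linearly independent. So this restriction vanishes exactly when $\eta\in G_d$. The transposition of $x_1$ and $x_2$ preserves $F_d$ and carries $L_{(\eta_0,\eta_1,\eta_2)}$ to $L'_{(\eta_0,\eta_2,\eta_1)}$, which gives the second statement. $\square$

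## 2. Incidence formulas for $L_\eta$ and $L'_\eta$

We now decide when two of these lines meet. Because of the action of $T$, it suffices to compare each of them with $L_1$, where $1=(1,1,1)$.

**Proposition 2.1.** *Let $\eta\in T$. The line $L_\eta$ has a point in common with $L_1$ if and only if*
$$\sum_j\omega^{2j}(\eta_j+\eta_j^{-1})=0. \tag{2.2}$$
*The line $L'_\eta$ is never equal to $L_1$, and it meets $L_1$ if and only if*
$$(1-\eta_0)(1-\eta_1)(1-\eta_2)=0. \tag{2.3}$$

*Proof of Proposition 2.1.* The line $L_1$ is cut out by the two linear forms
$$\sum_jx_j-3w,\qquad \sum_j\omega^jx_j .$$
Put $a_k=\sum_j\omega^{jk}\eta_j$. On $L_\eta$ these forms restrict to
$$(a_0-3)w+a_1u,\qquad a_1w+a_2u .$$
So $L_\eta$ and $L_1$ have a common point exactly when
$$a_0a_2-a_1^2-3a_2=0 .$$
If $\{i,j,k\}=\{0,1,2\}$, then $(\omega^i-\omega^j)^2=-3\omega^{2k}$ and $\eta_i\eta_j=\eta_k^{-1}$. Hence
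$$a_0a_2-a_1^2=\sum_{i<j}(\omega^i-\omega^j)^2\eta_i\eta_j=-3\sum_k\omega^{2k}\eta_k^{-1}.$$
Since $a_2=\sum_k\omega^{2k}\eta_k$, we obtain (2.2).

On $L'_\eta$ the two forms restrict to
$$(a_0-3)w+a_2u,\qquad a_1w+a_0u .$$
The coefficients $a_0-3$ and $a_0$ cannot both vanish, so $L'_\eta\ne L_1$. The determinant is now
$$a_0^2-a_1a_2-3a_0=3\sum_{i<j}\eta_i\eta_j-3\sum_j\eta_j=3\prod_j(1-\eta_j),$$
where the last step uses $\eta_0\eta_1\eta_2=1$. This proves (2.3). $\square$

Equation (2.2) defines a curve in $T$. Only three points of this curve have all their coordinates on the unit circle, and this is why the lines are skew.

**Corollary 2.4.** *Suppose that $3\nmid d$. Then*
$$\{L_\eta\mid\eta\in G_d\}\qquad\text{and}\qquad\{L'_\eta\mid\eta\in G_d\}$$
*are two skew sets of $d^2$ lines each, with no line in common. Every line of either set meets exactly $3d-2$ lines of the other.*

*Proof.* Suppose that $\eta\in G_d$ satisfies (2.2). The numbers $c_j=\eta_j+\eta_j^{-1}$ are real. Taking real and imaginary parts of $c_0+\omega^2c_1+\omega c_2=0$ gives
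$$c_0=c_1=c_2 .$$
Thus any two of the $\eta_j$ are equal or inverse to each other.

If two of them are inverse to each other, then the third is $1$. In that case every $c_j$ equals $2$, and $\eta=1$. Otherwise $\eta_0=\eta_1=\eta_2$. Their common value is both a cube root of unity and a $d$-th root of unity, so again $\eta=1$.

Hence $L_\eta\cap L_1=\emptyset$ for every $\eta\ne1$ in $G_d$. Translating by $G_d$, we see that the $d^2$ lines $L_\eta$ are pairwise disjoint, and in particular distinct. The transposition of $x_1$ and $x_2$ gives the same for the lines $L'_\eta$.

The remaining claims follow from the second half of Proposition 2.1. Each condition $\eta_j=1$ defines a subgroup of order $d$ in $G_d$, and any two of these subgroups meet only in the identity. Their union therefore has $3d-2$ elements. $\square$

It remains to show that these lines lie on a smooth surface.

## 3. Smoothness of $X_d$

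We will avoid the coefficients of $P_d$ almost entirely and work with the identity (1.2). After a suitable normalization, the equations for a singular point no longer depend on $d$, and they can be solved exactly.

**Theorem 3.1.** *If $d\ge4$ and $3\nmid d$, then $X_d$ is smooth.*

*Proof of Theorem 3.1.* Since $3\nmid d$, every term of (1.1) is divisible by $w$. The restriction of $F_d$ to the plane $w=0$ is therefore $x_0^d+x_1^d+x_2^d$, which defines a smooth curve. Hence $X_d$ has no singular point in this plane.

Now set $w=1$ and $p(s)=P_d(s,1)$. Suppose that $(x_0,x_1,x_2)$ is a singular point, and let $s=x_0x_1x_2$. The equations $x_j\,\partial F_d/\partial x_j=0$ read $d\,x_j^d=s\,p'(s)$. So the three numbers $x_j^d$ have a common value $A$, and
$$p(s)=3A,\qquad s\,p'(s)=dA,\qquad A^3=s^d. \tag{3.2}$$

We first exclude two values of $s$. If $s=0$, then $A=0$ and $p(0)=0$. However, taking $u=-1$ in (1.2) gives
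$$p(0)=(1-\omega)^d+(1-\omega^2)^d=2\cdot3^{d/2}\cos(\pi d/6),$$
which vanishes only when $d\equiv3\pmod 6$.

If $s=1$, then (1.1) gives $p(1)=3$ and $p'(1)=3\binom d3$. By (3.2) we get $A=1$ and $3\binom d3=d$. This says that $(d-1)(d-2)=2$, which is false for $d\ge4$.

We may therefore write $s=1+u^3$ with $u\ne0$ and $s\neq 0$. The numbers $y_j=1+\omega^ju$ are distinct and nonzero, and $A\ne0$. Put
$$Y_j=y_j^d/A .$$
By (1.2), the first and third equations of (3.2) say that the $Y_j$ have sum $3$ and product $1$. To use the second equation, apply $u\,\frac{d}{du}$ to the identity $p(1+u^3)=\sum_j(1+\omega^ju)^d$. This gives
$$3(s-1)\,p'(s)=d\sum_j\bigl(y_j^d-y_j^{d-1}\bigr).$$
Substituting $p'(s)=dA/s$ and dividing by $dA$, we find
$$3-\frac3s=\sum_jY_j-\sum_j\frac{Y_j}{y_j}.$$
Altogether,
$$\sum_jY_j=3,\qquad \sum_j\frac{Y_j}{y_j}=\frac3s,\qquad Y_0Y_1Y_2=1. \tag{3.3}$$
The degree has disappeared from these equations. We state their solution as a lemma, and prove it after drawing the conclusion.

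**Lemma 3.4.** *Let $u\neq0$, $s=1+u^3\ne0$ and $y_j=1+\omega^ju$. If $(Y_0,Y_1,Y_2)$ satisfies (3.3), then either $Y_j=1$ for all $j$, or $Y_j=y_j^3/s$ for all $j$.*

In the first case $y_j^d=A$ for all $j$, and in the second $y_j^{d-3}=A/s$ for all $j$. Since $d>3$, both cases give
$$|y_0|=|y_1|=|y_2| .$$
Now $|y_j|^2=1+|u|^2+2\operatorname{Re}(\omega^ju)$. Thus the three numbers $\operatorname{Re}(\omega^ju)$ are equal. Their sum is zero, so they all vanish, and $u=0$. This contradiction proves the theorem, granted Lemma 3.4.

We turn to the proof of the lemma. Since the $y_j$ are distinct, the first two equations of (3.3) are independent and define an affine line in $\mathbb C^3$. From
$$\prod_j(t-y_j)=(t-1)^3-u^3=t^3-3t^2+3t-s$$
we get $\sum_j1/y_j=3/s$. So this line passes through $(1,1,1)$. The nonzero vector with coordinates
$$z_j=\omega^jy_j=\omega^j+\omega^{2j}u$$
satisfies $\sum_jz_j=0$ and $\sum_jz_j/y_j=0$, and hence gives the direction of the line. Therefore
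$$Y_j=1+\kappa z_j$$
for some $\kappa\in\mathbb C$.

We have $\sum_jz_j^2=6u$, and consequently
$$\sum_{i<j}z_iz_j=-3u,\qquad z_0z_1z_2=s .$$
The last equation of (3.3) becomes
$$1-3u\kappa^2+s\kappa^3=1 .$$
Hence $\kappa=0$ or $\kappa=3u/s$. The first value gives $Y_j=1$. Since
$$y_j^3=1+u^3+3\omega^ju\,(1+\omega^ju)=s+3uz_j,$$
the second gives $Y_j=y_j^3/s$. This proves Lemma 3.4, and with it Theorem 3.1. $\square$

**Remark.** The hypothesis $3\nmid d$ is needed both here and in Corollary 2.4. If $3\mid d$, then
$$F_d\equiv x_0^d+x_1^d+x_2^d-3(x_0x_1x_2)^{d/3}\pmod{w^3},$$
so $X_d$ is singular at $(1:\omega:\omega^2:0)$. The three lines $L_{(\zeta,\zeta,\zeta)}$ with $\zeta^3=1$ all lie on $X_d$ and pass through that point.

## 4. Skew lines in even degree

For multiples of $6$ we use a surface of the form $\varphi(x)=\varphi(z)$, where $\varphi$ is a binary form. The lines on such surfaces were described by Segre for quartics, and in [CHM] and [BS] in general. They are of two kinds: graphs of linear maps preserving $\varphi$, and lines joining two roots of $\varphi$. The point below is to choose the graphs so that they leave room for $d$ lines of the second kind.

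Let $d=2e+2$ with $e\ge1$. Write the points of $\mathbb P^3$ as $(x:z)$ with $x,z\in\mathbb C^2$, and put
$$\varphi(x)=x_0x_1(x_0^{2e}-x_1^{2e}).$$
Let $S_d$ be the surface $\varphi(x)=\varphi(z)$. It is smooth because $\varphi$ has $d$ distinct roots.

**Theorem 4.1.** *The surface $S_d$ contains a skew set of $d(d-1)$ lines.*

*Proof of Theorem 4.1.* The linear maps
$$(x_0,x_1)\mapsto(ax_0,bx_1)\quad\text{and}\quad(x_0,x_1)\mapsto(ax_1,bx_0),\qquad a^e=b^e\ne0,$$
form a group. Those of the first type multiply $\varphi$ by $a^{2e+1}b$, and those of the second type multiply it by $-a^{2e+1}b$. Let $\Gamma$ be the subgroup preserving $\varphi$. For each type there are $e$ choices of $b/a$ and then $d$ choices of $a$. Hence
$$|\Gamma|=2ed=d(d-2).$$

We claim that the identity is the only element of $\Gamma$ with eigenvalue $1$. For an element of the first type, $a=1$ or $b=1$ implies $a^e=1$. Then $ab=a^{2e+1}b=1$, so $a=b=1$. An element of the second type has eigenvalue $1$ only if $ab=1$. But then $a^{2e}=(ab)^e=1$, and the element multiplies $\varphi$ by $-1$. This proves the claim.

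For $g\in\Gamma$, the line
$$M_g=\{(x:gx)\mid x\ne0\}$$
lies on $S_d$. A common point of $M_g$ and $M_h$ gives a nonzero vector fixed by $h^{-1}g$. By the claim, the lines $M_g$ are skew.

Next divide the roots of $\varphi$ in $\mathbb P^1$ into the three classes
$$x_0x_1=0,\qquad x_0^e=x_1^e,\qquad x_0^e=-x_1^e .$$
Each class is preserved by $\Gamma$. Their sizes are $2$, $e$ and $e$, all at most $d/2$. Number the roots by $\mathbb Z/d$ so that each class occupies consecutive positions, and let $\pi$ be the shift by $d/2$. Then $p$ and $\pi(p)$ lie in different classes for every root $p$.

Let $N_p$ be the line joining $(p:0)$ to $(0:\pi(p))$. Both $\varphi(x)$ and $\varphi(z)$ vanish on it, so it lies on $S_d$. The $d$ lines $N_p$ are skew because $\pi$ is a bijection. If $N_p$ met $M_g$, then $g$ would carry $p$ to $\pi(p)$, which is impossible since $g$ preserves each class. The lines $M_g$ and $N_p$ together therefore form a skew set of size $d(d-2)+d$. $\square$

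## 5. Summary of the bounds

Proposition 1.4, Corollary 2.4, Theorem 3.1 and Theorem 4.1 combine to give the following statement.

**Summary/Theorem 5.1.** *Let $d\ge4$.*

*(1) If $3\nmid d$, then the surface*
$$x_0^d+x_1^d+x_2^d=3\sum_{0\le3k\le d}\binom d{3k}w^{d-3k}\,(x_0x_1x_2-w^3)^k$$
*is smooth. It contains two skew sets of $d^2$ lines, and each line of either set meets exactly $3d-2$ lines of the other. In particular,*
$$m(d)\ge d^2 .$$

*(2) If $d$ is even, then*
$$m(d)\ge d(d-1).$$

The skew sets in (1) are too large to lie in the base locus of a pencil of surfaces of degree $d$.

**Corollary 5.2.** *If $d\ge 4$ and $3\nmid d$, then $X_d$ is the only surface of degree at most $d$ containing all the lines $L_\eta$, $\eta\in G_d$.*

*Proof.* The surface $X_d$ is smooth and hence irreducible. Any other such surface would cut it in a curve of degree at most $d^2$. This curve would have to be the union of the $d^2$ disjoint lines. But a complete intersection curve is connected. $\square$

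**Remark.** The number $d(d-2)+2$ of [R2] is the most that can be obtained from lines meeting two fixed disjoint lines $\{z=0\}$ and $\{x=0\}$. Indeed, if one of the two fixed lines is not on the surface, then it meets at most $d$ members of a skew set. Suppose that both are on the surface. A line joining them lies on the surface only if every bihomogeneous part of the equation vanishes at the corresponding point of $\mathbb P^1\times\mathbb P^1$. By smoothness along the fixed lines, the parts of bidegrees $(d-1,1)$ and $(1,d-1)$ define irreducible curves. These curves meet in at most $(d-1)^2+1=d(d-2)+2$ points.

**Question.** The examples of [FLR], [B] and [YZ] show that $m(d)>d^2$ for $d=6,8,10$. Is there a constant $c>1$ such that $m(d)\ge cd^2$ for infinitely many $d$? Neither of our constructions applies to odd multiples of $3$. Is $m(d)-d(d-2)$ unbounded along those degrees as well?

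## 6. Examples

We write out the first three surfaces $X_d$, using the abbreviation $s=x_0x_1x_2$.

**Example 1.** *The quartic.*

Here
$$F_4=x_0^4+x_1^4+x_2^4-12\,sw+9\,w^4 .$$
We obtain two skew sets of $16$ lines, each line meeting $10$ lines of the other set. This agrees with the known configuration on quartics with $16$ skew lines, studied by Traynard and by Barth and Nieto [BN]. The bound $d^2$ is sharp in this degree.

**Example 2.** *A quintic with $25$ skew lines.*

Here
$$F_5=x_0^5+x_1^5+x_2^5-30\,sw^2+27\,w^5 .$$
This is the section of the Dwork quintic
$$x_0^5+\dots+x_4^5=5\psi\,x_0x_1x_2x_3x_4$$
obtained by setting $x_3=aw$ and $x_4=bw$, where $a^5+b^5=27$ and $\psi ab=6$. The lines $L_\eta$ and $L'_\eta$ with $\eta\in G_5$ then become van Geemen lines.

Smoothness can be checked here without Lemma 3.4. Equations (3.2) read
$$30s-27=3A,\qquad 30s=5A,\qquad A^3=s^5 .$$
The first two give $A=6s$ and $s=9/4$. The third would then require $s^2=216$, which is false. Together with Miyaoka's bound, we have
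$$25\le m(5)\le30 .$$

**Example 3.** *A septic with $49$ skew lines.*

Here
$$F_7=x_0^7+x_1^7+x_2^7-21\,s^2w-63\,sw^4+81\,w^7 .$$

The table compares Theorem 5.1 with the bounds of [R2], [BS], [YZ] and [M] in some low degrees.

| $d$ | 5 | 7 | 11 | 13 | 14 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|
| earlier lower bound | 24 | 39 | 103 | 147 | 170 | 226 | 259 | 290 |
| Theorem 5.1 | 25 | 49 | 121 | 169 | 196 | 256 | 289 | 306 |
| Miyaoka's upper bound | 30 | 70 | 198 | 286 | 336 | 448 | 510 | 576 |
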